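\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\pa{\partial}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\bu{\mathbf{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title{Optimal partitions with long-range interactions:\\ sharp gradient bounds and smoothness uniform in the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_r$ be the least value of $\sum_{i=1}^k\lambda_1(\omega_i)$ among open subsets of a smooth domain which lie at mutual distance at least $r$. Soave, Tavares and Zilio showed that the optimal eigenfunctions are uniformly Lipschitz as $r\to0^+$. We obtain this bound with an explicit constant, sharp in mean convex domains. We also show that, in the interior and away from the singular set of the limit partition, the eigenfunctions and their free boundaries are uniformly bounded in $C^m$ for every $m$. For fixed $r$, we derive the free boundary condition without any regularity assumption, and we prove that the free boundary is smooth outside a closed set of zero harmonic measure, which is discrete in the plane. Finally, we compute the derivative of $c_r$ at $r=0$.

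The proofs rest on the fact that the map which joins points at distance $r$ preserves a natural measure, and thus solves a Monge--Amp\`ere equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the regularity of optimal partitions whose cells must stay at a prescribed distance, and with the dependence of this regularity on the distance. Fix integers $N,k\ge2$ and a bounded domain $\Omega\subset\R^N$ with smooth boundary. For $r\ge0$, let $\mathcal P_r(\Omega)$ be the family of $k$-tuples of nonempty, disjoint open subsets of $\Omega$ at mutual distance at least $r$. When this family is not empty, set
\[
c_r:=\inf\Big\{\sum_{i=1}^k\lambda_1(\omega_i):\ (\omega_1,\dots,\omega_k)\in\mathcal P_r(\Omega)\Big\}.
\]
Equivalently \cite{STTZ,STZ}, $c_r$ is the minimum of $\sum_iJ(v_i)$, where $J(v)=\int|\nabla v|^2/\int v^2$, among nonzero $v_i\in H^1_0(\Omega)$ such that $v_iv_j=0$ and $\dist(\operatorname{supp}v_i,\operatorname{supp}v_j)\ge r$ for $i\ne j$. A \emph{minimizer} is a solution $\bu=(u_1,\dots,u_k)$ of this problem with $u_i\ge0$ and $\|u_i\|_{L^2}=1$, extended by zero to $\R^N$. We write $\Omega_i=\{u_i>0\}$ and $\lambda_i=J(u_i)$, so that $-\Delta u_i=\lambda_iu_i$ in $\Omega_i$.

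For the local problem the following is known \cite{CL,CTV,TT}; see \cite{OV} for finer results.

\begin{thmA}
Every minimizer $\bu$ of $c_0$ is Lipschitz continuous. Its zero set in $\Omega$ is the disjoint union of a relatively closed set $\Sigma(\bu)$ of dimension at most $N-2$ and a $C^{1,\alpha}$ hypersurface $\cR(\bu)$. Near each point of $\cR(\bu)$ exactly two components $u_i,u_j$ are nontrivial, and $u_i-u_j$ is $C^1$ with nonzero gradient.
\end{thmA}

The case $r>0$ was studied by Soave, Tavares, Terracini and Zilio \cite[Theorems 1.2--1.4]{STTZ}, and the limit $r\to0^+$ by Soave, Tavares and Zilio \cite[Theorem 1.1 and Corollary 1.2]{STZ}.

\begin{thmB}
(a) For $r>0$ minimizers exist and are Lipschitz continuous. Every $x\in\pa\Omega_i\cap\Omega$ has a \emph{contact point}, that is, a point $y\in\pa\Omega_j$, $j\neq i$, with $|x-y|=r$.

(b) As $r\to0^+$ the minimizers are uniformly Lipschitz, and $c_0\le c_r\le c_0+Cr$. Up to subsequences, they converge uniformly and in $H^1_0(\Omega)$ to a minimizer of $c_0$.
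\end{thmB}

The constant in (b) comes from an argument by contradiction. A free boundary condition for $r>0$ was found in \cite[Theorem 1.6]{STTZ}, assuming that the free boundary is smooth and that its curvatures satisfy a strict bound. Its validity in general, the regularity of the free boundary, and a regularity theory common to $r>0$ and $r=0$ are left open in \cite{STZ}. We address these questions here.

Our first result makes the Lipschitz bound explicit. Mean curvature means the sum of the principal curvatures, which are positive for a ball.

\begin{theorem}\label{thm:lip}
Let the mean curvature of $\pa\Omega$ be at least $-h$, with $h\ge0$. For every $r>0$, every minimizer of $c_r$ and every $i$,
\[
|\nabla u_i|^2+\lambda_iu_i^2\le\max_j\Big(h+\sqrt{h^2+\lambda_j}\Big)^2\|u_j\|_{L^\infty}^2\qquad\text{in }\Omega_i .
\]
In particular, $\|\nabla u_i\|_{L^\infty}\le(2h+\sqrt{c_r})\big(\frac{e\,c_r}{2\pi N}\big)^{N/4}$.
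\end{theorem}

For $h=0$ the right-hand side of the first inequality is $\max_j\lambda_j\|u_j\|^2_{L^\infty}$. It cannot be lowered, since it is attained at a maximum point of one of the components.

We now describe the free boundary $\cF=\Omega\cap\bigcup_i\pa\Omega_i$ for fixed $r>0$. Let $r_\Omega\in(0,\infty]$ be the largest radius for which $\Omega$ satisfies the uniform exterior sphere condition; it is infinite if $\Omega$ is convex. For $x\in\pa\Omega_i$ put
\[
q(x):=\limsup_{z\to x}\frac{u_i(z)}{|z-x|},\qquad \sigma:=q^2\,\cH^{N-1}\ \text{ on }\textstyle\bigcup_i\pa\Omega_i .
\]
We call $x\in\pa\Omega_i\cap\Omega$ \emph{regular} if it has a contact point $y\in\pa\Omega_j\cap\Omega$ such that $\Omega_i$ near $x$, and $\Omega_j$ near $y$, are $C^\infty$ domains. The other points of $\cF$ are \emph{singular}.

\begin{theorem}\label{thm:fixed}
Let $0<r\le r_\Omega$ and let $\bu$ be a minimizer of $c_r$.
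\begin{itemize}
\item[(i)] There is a Borel set $G\subset\cF$, with $\sigma(\cF\setminus G)=0$, whose points $x$ have a unique contact point $T(x)$. The map $T$ is an involution of $G$ which preserves $\sigma$. If $\kappa$ is the shape operator of $\cF$ in the sense of Alexandrov, then
\begin{equation}\label{eq:fbc}
q(x)^2=q(T(x))^2\det(I+r\kappa(x))\qquad\text{for $\sigma$-a.e. }x\in\cF .
\end{equation}
\item[(ii)] The regular set is open and dense in $\cF$, and has full $\sigma$-measure. It contains $\cH^{N-1}$-almost every point of the reduced boundaries $\pa^*\Omega_i\cap\Omega$.
\item[(iii)] If $N=2$, the singular set is locally finite in $\Omega$.
\end{itemize}
\end{theorem}

At regular points \eqref{eq:fbc} holds classically, and it is the condition of \cite{STTZ}. The main result of the paper is that this smoothness does not deteriorate as $r\to0^+$.

\begin{theorem}\label{thm:unif}
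Let $r_n\to0^+$, and let $\bu_n$ be minimizers of $c_{r_n}$ converging uniformly to a minimizer $\bu_0$ of $c_0$. Let $m\in\mathbb N$, and let $x_*\in\cR(\bu_0)$ separate the components $i$ and $j$. There are a cylinder $Z$ centered at $x_*$ and $C>0$ such that, in suitable coordinates and for all large $n$, the other components of $\bu_n$ vanish in $Z$, all free boundary points in $Z$ are regular,
\begin{gather*}
\Omega_{i,n}\cap Z=\{x_N>f_n(x')\}\cap Z,\qquad \Omega_{j,n}\cap Z=\{x_N<g_n(x')\}\cap Z,\\
\|f_n\|_{C^m}+\|g_n\|_{C^m}+\|u_{i,n}\|_{C^m(\Omega_{i,n}\cap Z)}+\|u_{j,n}\|_{C^m(\Omega_{j,n}\cap Z)}\le C .
\end{gather*}
Both graphs converge in $C^m$ to $\cR(\bu_0)\cap Z$. In particular, for every compact $K\subset\Omega\setminus\Sigma(\bu_0)$ and every $l$,
\[
\limsup_{n\to\infty}\|u_{l,n}\|_{C^m(\Omega_{l,n}\cap K)}<\infty .
\]
\end{theorem}

The set $\Sigma(\bu_0)$ has to be excluded, because $\bu_0$ vanishes to order $3/2$ at a triple junction \cite{OV}. Our last result sharpens the estimate of $c_r$, and shows which local minimizers can arise as limits.

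\begin{theorem}\label{thm:exp}
For a minimizer $\bu$ of $c_0$ let $E(\bu)=\int_{\cR(\bu)}|\nabla\bu|^2\,d\cH^{N-1}$, where $|\nabla\bu|$ is the common value of the two one-sided slopes. Then $E$ attains its minimum $E_*$ among the minimizers of $c_0$, and
\[
c_r=c_0+E_*\,r+o(r)\qquad\text{as }r\to0^+ .
\]
Every limit of minimizers of $c_r$, as $r\to0^+$, minimizes $E$.
\end{theorem}

One point remains open. For $N\ge3$ and fixed $r$, we do not prove that the singular set has dimension at most $N-2$, as in Theorem A. We do not even exclude that the points of zero density of $\Omega_i$ have positive $\cH^{N-1}$-measure. A dimension bound of this kind has recently been obtained for optimal transport maps \cite{CLLLW}, but our densities $q^2$ are unknown and may vanish.

The closest work besides \cite{STTZ,STZ} concerns a nonvariational model, in which the free boundary condition involves $q$ instead of $q^2$. For that model Caffarelli, Patrizi and Quitalo \cite{CPQ} proved that planar free boundaries are $C^1$ outside isolated points. Chuah and Torres \cite{CT} obtained $C^1$ regularity of the regular set in higher dimension, under a condition on the angles at singular points.

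Several of our tools come from elsewhere. Section \ref{sec:pre} follows \cite{AC} and \cite[Lemma 11.17]{CS}. Theorem \ref{thm:lip} uses Payne's $P$-function \cite{Sp}; what is new is the way the free boundary is crossed. Below the scale $r$, our iteration is modeled on the perturbation theory for Monge--Amp\`ere equations and optimal transport \cite{C90,DF,GO}, which does not apply directly since $q$ is not known to be continuous or positive. Above the scale $r$ we use an improvement of flatness in the spirit of \cite{Sa,DS}, together with half-relaxed limits \cite{BP}.

\subsection*{Notation and structure of the paper}
We write $x=(x',x_N)$, $B'_\rho$ for balls of $\R^{N-1}$, $Z_\rho=B'_\rho\times(-\rho,\rho)$, and $t^\pm=\max\{\pm t,0\}$ for real $t$. Section \ref{sec:pre} collects facts on eigenfunctions of sets with exterior balls. Section \ref{sec:fbc} contains the free boundary condition, and Section \ref{sec:lip} the proof of Theorem \ref{thm:lip}. Theorems \ref{thm:fixed}, \ref{thm:unif} and \ref{thm:exp} are completed in Sections \ref{sec:fixed}, \ref{sec:unif} and \ref{sec:exp}.

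\section{Preliminary results}\label{sec:pre}

In this section $u\ge0$ is Lipschitz in $\R^N$, the set $\omega=\{u>0\}$ is bounded, and $-\Delta u=\lambda u$ in $\omega$. We assume that, for some $R>0$, every $x\in\pa\omega$ has an \emph{exterior normal}. By this we mean a unit vector $\nu$ with $B_R(x+R\nu)\cap\omega=\emptyset$, that is,
\begin{equation}\label{eq:ext}
(z-x)\cdot\nu\le|z-x|^2/(2R)\qquad\text{for all }z\in\overline\omega .
\end{equation}
Limits of exterior normals are exterior normals. By Theorem B(a), all this applies to the components of a minimizer, with $R=\min\{r,r_\Omega\}$.

\subsection{The boundary as a graph}

\begin{lemma}\label{lem:graph}
The set $\pa\omega$ is covered by finitely many Lipschitz graphs. Suppose that $0\in\pa\omega$, that $\rho\le R/20$, and that all exterior normals at points of $\pa\omega\cap Z_\rho$ are within $1/10$ of $-e_N$. Then $\omega\cap Z_\rho=\{x_N>f(x')\}\cap Z_\rho$, with $f$ Lipschitz and semiconvex. In particular, $\omega$ has this form near every point with a unique exterior normal.
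\end{lemma}

\begin{proof}
If $x,z\in\pa\omega$ have exterior normals within $1/10$ of $-e_N$, and $|x-z|\le3R/20$, then \eqref{eq:ext} gives
\begin{equation}\label{eq:two}
|x_N-z_N|\le|x-z|/5 .
\end{equation}
The first claim follows by sorting the boundary points according to position and normal. In $Z_\rho$, by \eqref{eq:two}, each vertical segment contains at most one boundary point, and there is none with $|x_N|\ge\rho/2$. The bottom part of $Z_\rho$ meets an exterior ball, so it lies outside $\omega$. Some vertical segment enters $\omega$ and cannot leave it, so the top part lies in $\omega$. Hence each segment contains exactly one boundary point. The exterior balls give semiconvexity.
\end{proof}

By Alexandrov's theorem, $f$ is twice differentiable almost everywhere. At such points $\omega$ has an interior tangent ball, and the shape operator is $\kappa=D(\nabla f/\sqrt{1+|\nabla f|^2})$.

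\subsection{The slope at the boundary}

\begin{lemma}\label{lem:bar}
Let $\eps\in(0,1/2)$ and $\alpha\in[0,1]$. Let $B^\pm\subset\{\pm x_N>0\}$ be balls of radius at least $1/\eps$ with $0\in\pa B^\pm$, and let $v\ge0$ be continuous in $B_1$. For some $C=C(N)$:
\begin{itemize}
\item[(i)] if $-\Delta v\le\eps v$ and $v\le\alpha x_N^++\eps$ in $B_1$, and $v=0$ in $B^-\cap B_1$, then $v\le(\alpha+C\eps)\dist(\cdot,B^-)$ in $B_{1/2}$;
\item[(ii)] if $v$ is superharmonic and $v\ge\alpha x_N-\eps$ in $B^+\cap B_1$, then $v(te_N)\ge(\alpha-C\eps)t$ for small $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=(v-\alpha\dist(\cdot,B^-))^+$ in case (i), and $z=(\alpha\dist(\cdot,\R^N\setminus B^+)-v)^+$ in case (ii). Then $0\le z\le\eps$ and $\Delta z\ge-C\eps$ in $B_1$. Moreover $z$ vanishes in $B^-$, respectively outside $B^+$. The usual radial barrier outside a unit ball bounds $z$ in $B_{1/2}$ by $C\eps$ times the distance from that set.
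\end{proof}

We define $q$ on $\pa\omega$ as in the introduction, and set $\Gamma=\{q>0\}$. By Hopf's lemma, points with an interior tangent ball belong to $\Gamma$.

\begin{lemma}\label{lem:slope}
Let $x_0\in\pa\omega$.
\begin{itemize}
\item[(i)] If $\nu$ is an exterior normal at $x_0$, then $u(x)=q(x_0)((x_0-x)\cdot\nu)^++o(|x-x_0|)$. Hence on $\Gamma$ the exterior normal $\nu(x)$ is unique, and it is continuous.
\item[(ii)] $u(x)\le(q(x_0)+o(1))\dist(x,\pa\omega)$ as $x\to x_0$, and $q$ is upper semicontinuous.
\item[(iii)] If $x_n\to x_0$ and $\omega$ has interior tangent balls of a fixed radius at the points $x_n$, then $q(x_n)\to q(x_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $|\nabla u|\le1$, $x_0=0$ and $\nu=-e_N$. Let $d$ be the distance from the exterior ball. The quantity $\alpha(\rho)=\sup_{B_\rho\cap\{d>0\}}u/d$ decreases to some $\alpha$ as $\rho\downarrow0$. Any limit $U$ of $u(\rho x)/\rho$ is subharmonic, and $0\le U\le\alpha x_N^+$. If $U\not\equiv\alpha x_N^+$, the strong maximum principle and Hopf's lemma give $U\le(\alpha-c)x_N^+$ in $B_1$ for some $c>0$. Then Lemma \ref{lem:bar}(i) yields $\alpha(\rho/2)<\alpha$ for some $\rho$, which is impossible. This proves (i). Note that we only used that $u$ is a Lipschitz subsolution vanishing in a ball.

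Given $\eps>0$, fix a small $\rho$ with $|u-q(0)x_N^+|\le\eps\rho$ in $B_{2\rho}$. If $z\in\pa\omega$ tends to $0$ and $\nu_z$ is an exterior normal at $z$, then $q(0)\nu_z\to q(0)\nu$. So, for $z$ close to $0$, we have $|u(x)-q(0)((z-x)\cdot\nu_z)^+|\le2\eps\rho$ in $B_\rho(z)$. Both (ii) and (iii) now follow from Lemma \ref{lem:bar}, applied in $B_\rho(z)$.
\end{proof}

\subsection{First variations}
For $X\in C_c^\infty(\R^N;\R^N)$ put
\[
I(u,X)=\int(|\nabla u|^2-\lambda u^2)\diver X-2\nabla u\cdot DX\nabla u .
\]

\begin{lemma}\label{lem:had}
We have $\mu:=\Delta u+\lambda u=q\,\cH^{N-1}|_{\pa\omega}$ and $I(u,X)=-\int_\Gamma X\cdot\nu\,q^2\,d\cH^{N-1}$. If $\|u\|_{L^2}=1$ and $\psi\ge0$ is smooth, then as $t\to0^+$
\begin{equation}\label{eq:var}
J(u\circ(\mathrm{id}+tX)^{-1})=\lambda+tI(u,X)+O(t^2),\qquad J((u-t\psi)^+)=\lambda+t\int\psi\,d\mu+o(t).
\end{equation}
\end{lemma}

\begin{proof}
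The tensor $(|\nabla u|^2-\lambda u^2)I-2\nabla u\otimes\nabla u$ is divergence free in $\omega$. Integrating by parts with the cutoff $\min\{(u/t-1)^+,1\}$ gives
\[
\int\zeta\,d\mu=\lim_{t\to0}\frac1t\int_{\{t<u<2t\}}\zeta|\nabla u|^2,\qquad I(u,X)=\lim_{t\to0}\frac1t\int_{\{t<u<2t\}}(|\nabla u|^2+\lambda u^2)X\cdot\nabla u .
\]
So $\mu\ge0$ and $|I(u,X)|\le C\int|X|\,d\mu$. Since $u$ is Lipschitz, $\mu(B_\rho(x))\le C\rho^{N-1}$. Hence both $\mu$ and $I(u,\cdot)$ have bounded densities with respect to $\cH^{N-1}$ on the rectifiable set $\pa\omega$. These densities can be computed almost everywhere by blow-up. The blow-ups in Lemma \ref{lem:slope}(i) converge in $H^1_{\rm loc}$, by interior estimates if $q>0$ and by Caccioppoli's inequality if $q=0$. For the limit $qx_N^+$ the densities are $q$ and $q^2e_N$, as claimed.

The first formula in \eqref{eq:var} is a change of variables. For the second, let $Q(a,b)=\int\nabla a\cdot\nabla b-\lambda ab$ and $v=(u-t\psi)^+$. Since $Q(u,v)=0$, we get $Q(v,v)=-tQ(\psi,v)=-tQ(\psi,u)+o(t)=t\int\psi\,d\mu+o(t)$.
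\end{proof}

The exterior balls play no role in \eqref{eq:var}, nor in the bounds $0\le\mu(B_\rho(x))\le C\rho^{N-1}$. Also, by the strong maximum principle, the support of $\mu$ is the whole of $\pa\omega$.

\section{The free boundary condition}\label{sec:fbc}

Let $r>0$ be arbitrary, and let $\bu$ be a minimizer. The sets $\pa\Omega_i$ are disjoint, so $q,\Gamma,\nu,\mu$ and $\sigma=q\mu$ are defined on their union. A point $x\in\Gamma\cap\Omega$ has only one contact point, namely $T(x)=x+r\nu(x)$, and $T$ is continuous on $\Gamma\cap\Omega$.

\begin{proposition}\label{prop:hall}
For every compact $K\subset\Gamma\cap\pa\Omega_i\cap\Omega$ we have $\sigma(K)\le\sigma(T(K))$. Moreover, $I+r\kappa\geq0$ and
\begin{equation}\label{eq:ineq}
q(x)^2\le q(T(x))^2\det(I+r\kappa(x))\qquad\text{for $\cH^{N-1}$-a.e. }x\in\Gamma\cap\Omega .
\end{equation}
\end{proposition}

\begin{proof}
We push $\Omega_i$ outwards by a vector field, and make room for it by truncating the other components. Let $K_s$ be the closed $s$-neighborhood of $K$, and let $C_s$ be the set of contact points of points of $\pa\Omega_i\cap K_s$. As $s\downarrow0$, the compact sets $C_s$ decrease to $T(K)$. Take a smooth $\psi\ge0$ with $\psi>q$ on $T(K)$. By upper semicontinuity we can fix $s$ such that $K_s\subset\Omega$ and $\psi>q$ on $C_s$. For a smooth field $X$ supported in $K_s$, with $|X|\le1$, set
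\[
v_i=u_i\circ(\mathrm{id}+tX)^{-1},\qquad v_j=(u_j-t\psi)^+\quad(j\ne i).
\]

We claim that these functions are admissible for small $t>0$. If not, there are $j\neq i$, $t_n\to0$, $x_n\in\Omega_i$ and $y_n\in\Omega_j$ with
\[
|x_n+t_nX(x_n)-y_n|<r,\qquad u_j(y_n)>t_n\psi(y_n).
\]
Necessarily $x_n\in K_s$, so along a subsequence $y_n\to y\in C_s$. Since $|x_n-y_n|<r+t_n$ and $B_r(x_n)\cap\Omega_j=\emptyset$, we have $\dist(y_n,\pa\Omega_j)\le t_n$. Lemma \ref{lem:slope}(ii) gives $u_j(y_n)\le(q(y)+o(1))t_n$, which contradicts $\psi(y)>q(y)$.

By minimality and Lemma \ref{lem:had},
\[
\int_{\pa\Omega_i}X\cdot\nu\,d\sigma\le\sum_{j\ne i}\int_{\pa\Omega_j}\psi\,d\mu .
\]
Let $X$ approximate $\nu\chi_K$, and then let $\psi$ decrease to the upper semicontinuous function $q\chi_{T(K)}$. We obtain $\sigma(K)\le\sigma(T(K))$.

By Lemma \ref{lem:graph} and Alexandrov's theorem, $\Gamma\cap\Omega$ is, up to a null set, a countable union of compact sets on which $T$ is Lipschitz, with tangential differential $I+r\kappa$. This operator is nonnegative because of the exterior ball of radius $r$. The area formula on compact subsets of these sets gives \eqref{eq:ineq}.
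\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(i)]
Let $G=\{x\in\Gamma\cap\Omega:T(x)\in\Gamma\}$. By Proposition \ref{prop:hall}, every compact subset of $(\Gamma\cap\Omega)\setminus G$ is $\sigma$-null. Thus $\sigma(\cF\setminus G)=0$. If $x\in G$ and $y=T(x)$, then $x=y+r\nu(y)$. It follows that $y\in\Omega$: otherwise $\nu(y)$ would be the normal to $\pa\Omega$, and $r\le r_\Omega$ would give $x\notin\Omega$. So $T$ is a continuous involution of $G$, and $\sigma(K)\le\sigma(T(K))\le\sigma(K)$ for compact $K\subset G$. As $T$ is injective on $G$, the area formula gives \eqref{eq:fbc}.
\end{proof}

We also need a form of \eqref{eq:ineq} which holds at a prescribed point.

\begin{lemma}\label{lem:visc}
Let $x_0\in\pa\Omega_i\cap\Omega$. Let $D$ be a $C^2$ domain with $x_0\in\pa D$, contained in $\Omega_i$ near $x_0$, and let $\kappa_D$ be its shape operator at $x_0$. Then $x_0\in\Gamma$, $I+r\kappa_D\ge0$, and
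\[
q(x_0)^2\le q(T(x_0))^2\det(I+r\kappa_D).
\]
\end{lemma}

\begin{proof}
By Hopf's lemma $x_0\in\Gamma$. Near $x_0=0$, write $\pa\Omega_i$ and $\pa D$ as graphs of functions $f\le F$, with $F(0)=0$ and $\nabla F(0)=0$. On a fixed closed ball, the semiconvex function $f-F-|x'|^2/n$ has a strict maximum at $0$. By Jensen's lemma \cite[Lemma A.3]{CIL}, the maximum points on that ball of its small linear perturbations fill a set of positive measure. We can therefore choose such points $x_n\to x_0$ at which $f$ is twice differentiable and \eqref{eq:ineq} holds. At these points $\Omega_i$ has interior balls of a fixed radius, $\nabla f\to0$ and $D^2f\le D^2F(0)+o(1)$. We pass to the limit in \eqref{eq:ineq}, using Lemma \ref{lem:slope}(iii) for $q(x_n)$ and Lemma \ref{lem:slope}(ii) for $q(T(x_n))$.
\end{proof}

\section{The explicit Lipschitz bound}\label{sec:lip}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
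Fix $h'>h$ and let $m_j=\|u_j\|_{L^\infty}$. For $\eps\ge0$ set
\[
P_i=|\nabla u_i|^2+\lambda_iu_i^2+2\eps u_i,\qquad M^2=\max_i\sup_{\Omega_i}P_i .
\]
As a function of $\eps$, the number $M$ is continuous, positive, and $O(\sqrt\eps)$ at infinity. So we can choose $\eps>0$ with $\eps=h'M$. We claim that $M^2=\lambda_jm_j^2+2\eps m_j$ for some $j$. This gives $M=(h'+\sqrt{h'^2+\lambda_j})m_j$, and the first inequality follows as $h'\downarrow h$. The second one follows from the heat kernel bound $m_j\le e^{\lambda_jt}(8\pi t)^{-N/4}$ with $t=N/(4\lambda_j)$.

Suppose that the claim is false. Choose $i$ with $\sup P_i=M^2$, drop this index from $u_i$, $\lambda_i$ and $P_i$, and let $d=\dist(\cdot,\pa\Omega_i)$.

\emph{Step 1) $P<M^2$ in $\Omega_i$.} This holds by assumption where $\nabla u=0$. At an interior maximum of $P$ with $\nabla u\ne0$ we would have $D^2u\nabla u=-(\lambda u+\eps)\nabla u$, and therefore
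\[
\Delta P=2|D^2u|^2-2\lambda u(\lambda u+\eps)\ge2\eps(\lambda u+\eps)>0,
\]
which is impossible.

Define $v=\int_0^u(M^2-\lambda s^2-2\eps s)^{-1/2}ds$. Then $|\nabla v|<1$ and $v<d$ in $\Omega_i$, and
\begin{equation}\label{eq:v}
\sqrt{M^2-\lambda u^2-2\eps u}\;\Delta v=(\lambda u+\eps)|\nabla v|^2-\lambda u .
\end{equation}
Take $x_n$ with $P(x_n)\to M^2$, so that $d_n=d(x_n)\to0$. The functions $u(x_n+d_nz)/d_n$ subconverge in $B_1$ to a nonnegative harmonic function $U$, with $|\nabla U|\le M=|\nabla U(0)|$. So $U$ is affine and $U(0)\ge M$. This shows that $\sup v/d=1$.

\emph{Step 2) A touching surface with negative mean curvature.} For $t<1$, the function $v-td$ has a positive maximum at some $x_t\in\Omega_i$. Since $v<d$, we have $d_t=d(x_t)\to0$ as $t\to1$. Let $y_t\in\pa\Omega_i$ be nearest to $x_t$, and let $e=(x_t-y_t)/d_t$. Then
\[
v(z)-t|z-y|\le v(x_t)-td_t\qquad\text{for }z\in\Omega_i,\ y\notin\Omega_i .
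\]
Taking $y=y_t$ we find $\nabla v(x_t)=te$ and $\pa_{ee}v(x_t)\le0$. Taking $z=y+d_te$, we see that near $y_t$ the smooth set $D=\{y:v(y+d_te)>v(x_t)\}$ lies in $\Omega_i$. Its mean curvature at $y_t$ is
\[
H=-\frac{\Delta v-\pa_{ee}v}{t}(x_t)\le-\frac{\Delta v(x_t)}t=-h'+o(1)\qquad\text{as }t\to1,
\]
by \eqref{eq:v}. Since $h'>h$ and $D\subset\Omega$ near $y_t$, the point $y_t$ cannot lie on $\pa\Omega$. We have $q\le M$ on the boundary of every cell, so Lemma \ref{lem:visc} gives
\begin{equation}\label{eq:loss}
q(y_t)^2\le M^2\det(I+r\kappa_D)\le M^2e^{rH}\le M^2e^{-rh'+o(1)} .
\end{equation}

\emph{Step 3) Conclusion.} Rotate so that $e=e_N$. Since $|\nabla u(x_t)|\to M$, the argument of Step 1 shows that $u(y_t+d_tz)/d_t\to Mz_N$ uniformly in $B_1(e_N)$. Lemma \ref{lem:bar}(ii), at a small fixed scale $s$, gives $\liminf_{t\to1}q(y_t)\ge M(1-Cs)$. As $s$ is arbitrary, this contradicts \eqref{eq:loss}.
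\end{proof}

\section{Regularity for a fixed radius}\label{sec:fixed}

In this section $r\le r_\Omega$, and after a dilation $r=1$. We only use the equations, the contact property, and the results of Sections \ref{sec:pre} and \ref{sec:fbc}. These are preserved by dilations and by multiplication of $\bu$ by a constant.

\subsection{Improvement of flatness below the scale $r$}
Let $0\in\pa\Omega_i$ and $-e_N\in\pa\Omega_j$ be in contact. Suppose that the cylinders $Z_\rho$ and $Z_\rho-e_N$ lie in $\Omega$, and that in them
\[
\Omega_i=\{x_N>f(x')\},\qquad\Omega_j=\{y_N<-1-g(y')\},
\]
respectively. Put $\varphi=f+|x'|^2/2$ and $\psi=g+|y'|^2/2$. The distance constraint reads $f(x')+g(y')+1\ge\sqrt{1-|x'-y'|^2}$, with equality at pairs in contact. Hence
\begin{equation}\label{eq:dual}
\varphi(x')+\psi(y')\ge x'\cdot y'-C|x'-y'|^4,\qquad\text{and}\qquad\varphi(x')+\psi(y')\le x'\cdot y'\ \text{ at pairs in contact.}
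\end{equation}
We say that $H(\rho,\delta)$ holds if we are in this situation and, with $\eps=\delta^{2N}$:
\begin{itemize}
\item[(a)] $\rho+(\lambda_i+\lambda_j)\rho^2\le\eps^2$;
\item[(b)] for some $\alpha,\beta>0$, $|u_i-\alpha x_N^+|\le\eps\alpha\rho$ in $Z_\rho$ and $|u_j-\beta(y_N+1)^-|\le\eps\beta\rho$ in $Z_\rho-e_N$;
\item[(c)] for some quadratic polynomial $\Phi$, with $A=D^2\Phi>0$ and $\det A=\alpha^2/\beta^2$, we have $|\varphi-\Phi|\le\delta\rho^2$ and $|\psi-\Phi^*|\le\delta\rho^2$ in $B'_\rho$. Here $\Phi^*$ is the Legendre transform of $\Phi$.
\end{itemize}

\begin{lemma}\label{lem:step}
Given $\Lambda\ge1$, there are $\theta,\delta_1\in(0,1)$ and $C$, depending on $N$ and $\Lambda$, with the following property. If $H(\rho,\delta)$ holds with $\delta\le\delta_1$ and $\Lambda^{-1}\le A\le\Lambda$, then $H(\theta\rho,\delta/2)$ holds with data satisfying
\[
|A'-A|\le C\delta,\qquad|\alpha'/\alpha-1|+|\beta'/\beta-1|\le C\eps .
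\]
\end{lemma}

\begin{proof}
The setting is symmetric in the two cells, and each statement on $\Omega_i$ below has its counterpart for $\Omega_j$. We identify points of the graphs with their projections.

\emph{Step 1) Geometry.} We have $\varphi(0)=0$, and $\varphi\ge-C|x'|^4$ by \eqref{eq:dual}. So (c) gives $|\Phi(0)|\le\delta\rho^2$ and $|\nabla\Phi(0)|\le C\sqrt\delta\rho$. Thus $|f|\le C\rho^2$ in $B'_\rho$. Over $B'_{3\rho/4}$ the exterior normals are then within $C\rho$ of $-e_N$, and $D^2f\ge-2I$. By (c) and semiconvexity, $|\nabla\varphi-\nabla\Phi|\le C\sqrt\delta\rho$ in $B'_{\rho/2}$. Hence the contact point of almost every $x'\in B'_{\rho/2}$ has projection
\begin{equation}\label{eq:T}
x'+\nabla f/\sqrt{1+|\nabla f|^2}=\nabla\Phi(x')+O(\sqrt\delta\rho).
\end{equation}
This contact point belongs to $\pa\Omega_j$, because it is at distance less than $1$ from $-e_N$.

\emph{Step 2) The slopes.} Lemma \ref{lem:bar}(i), applied at the boundary points over $B'_{\rho/2}$, gives $q\le(1+C\eps)\alpha$ there. Let $\zeta$ be a cutoff at scale $\rho$, supported in $Z_{\rho/2}$, equal to $1$ in $Z_{\rho/4}$, and independent of $x_N$ for $|x_N|<\rho/4$. From $\int\zeta\,d\mu=\int u_i(\Delta\zeta+\lambda_i\zeta)$ and (b), we get $|\int\zeta(q-\alpha)\,dx'|\le C\eps\alpha\rho^{N-1}$. Together with the upper bound, this yields
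\begin{equation}\label{eq:L1}
\int_{B'_{\rho/4}}|q/\alpha-1|\,dx'\le C\eps\rho^{N-1}.
\end{equation}

Next we improve (b). By Lemma \ref{lem:bar}(i) at the origin, $u_i\le C\alpha\rho^2$ in $Z_{\rho/4}\cap\{x_N\le C_1\rho^2\}$, where $C_1$ is fixed so that $f<C_1\rho^2$. Consider the half ball of radius $\rho/8$ above $\{x_N=C_1\rho^2\}$. By (a), the function $(u_i-\alpha x_N)/(\alpha\rho)$ is there within $C\eps^2$ of a harmonic function which is bounded by $C\eps$ and vanishes on the flat side. Odd reflection provides $\alpha'=(1+O(\eps))\alpha$ with
\[
|u_i-\alpha'x_N^+|\le C(\theta^2\eps+\eps^2)\alpha\rho\qquad\text{in }Z_{\theta\rho}.
\]
So (a) and (b) hold for $(\theta\rho,\delta/2)$, if first $\theta$ and then $\delta$ are small.

\emph{Step 3) Two almost subharmonic functions.} For $x,z\in B'_c$, with $c=1/(8\Lambda)$, define
\[
v(x)=\frac{(\varphi-\Phi)(\rho x)}{\delta\rho^2},\quad w(z)=\frac{(\psi-\Phi^*)(\nabla\Phi(\rho z))}{\delta\rho^2},\quad a(x)=\frac{q(\rho x)^2}{\alpha^2},\quad b(z)=\frac{q(\nabla\Phi(\rho z))^2}{\beta^2},
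\]
where $a$ is computed on $\pa\Omega_i$ and $b$ on $\pa\Omega_j$. Then $|v|,|w|\le1$. By Step 2, $a$ and $b$ are bounded and are within $C\eps$ of $1$ in $L^1$.

We have $\kappa=S\,D^2f$, where the symmetric matrix $S=S(\nabla f)$ satisfies $(1-C\rho^2)I\le S\le I$. The matrix $S^{-1}+D^2f$ is nonnegative, and it differs from $D^2\varphi$ by $O(\rho^2)$. By \eqref{eq:ineq} and the bound $q\le(1+C\eps)\beta$ on $\pa\Omega_j$, its determinant is at least $(1-C\eps)\,a\det A$ almost everywhere. Let $L=\tr(A^{-1}D^2\,\cdot\,)$. We use the inequality of arithmetic and geometric means, and the fact that the singular part of $D^2\varphi$ is nonnegative. We obtain, in the sense of distributions,
\begin{equation}\label{eq:sub}
Lv\ge-\frac C\delta\big(\eps+(1-a)^+\big),\qquad Lw\ge-\frac C\delta\big(\eps+(1-b)^+\big).
\end{equation}
The right-hand sides are $O(\eps^{1/N}/\delta)=O(\delta)$ in $L^N$.

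Since $\Phi(x)+\Phi^*(\nabla\Phi(z))-x\cdot\nabla\Phi(z)=\frac12A(x-z)\cdot(x-z)$, the relations \eqref{eq:dual} become
\begin{equation}\label{eq:vw}
v(x)+w(x)\ge-C\rho^2/\delta,\qquad\text{and}\qquad v(x)+w(z)\le0\ \text{ at pairs in contact.}
\end{equation}
Normals at points in contact are opposite, so $T$ preserves $|\nu_N|\sigma=q^2dx'$. In the present variables $T$ therefore sends $a\,dx$ to $b\,dz$. By \eqref{eq:T} and its counterpart for $\Omega_j$, both $T$ and its inverse move points by $O(\sqrt\delta)$.

\emph{Step 4) Conclusion.} We show that (c) can be achieved for small $\delta$, with $\theta$ chosen below. It suffices to do so along a subsequence of any sequence of configurations with $\delta\to0$. We may assume that $A$ converges, and that $v\rightharpoonup V$ and $w\rightharpoonup W$ weakly$^*$ in $L^\infty$. By \eqref{eq:sub}, $V$ and $W$ are subsolutions of the limit operator $L$. The first relation in \eqref{eq:vw} gives $V+W\ge0$. Integrating the second one against $\zeta a\,dx$, with $0\le\zeta\in C_c(B'_c)$, gives $\int\zeta(va+wb)\le o(1)$. Hence $W=-V$ and $LV=0$.

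By \eqref{eq:sub}, $v$ and $w$ are bounded above by their means over the ellipsoids associated with $L$, up to $o(1)$. So $v\le V+o(1)$ and $w\le-V+o(1)$ locally uniformly. Since $v+w\ge-o(1)$, we conclude that $v\to V$ and $w\to-V$ locally uniformly.

Let $P$ be the second order Taylor polynomial of $V$ at $0$. Then $LP=0$ and $|V-P|\le C|x|^3$ near $0$. Set
\[
\Phi'=\Phi+\delta\rho^2P(\cdot/\rho)+\tau|x'|^2/2 .
\]
Because $LP=0$ and $\eps=o(\delta)$, there is $\tau=o(\delta)$ for which $\det D^2\Phi'=\alpha'^2/\beta'^2$. Moreover,
\[
\Phi'^*(\nabla\Phi(\rho z))=\Phi^*(\nabla\Phi(\rho z))-\delta\rho^2P(z)+o(\delta\rho^2)\qquad\text{for }z\in B'_c .
\]
Thus $|\varphi-\Phi'|$ and $|\psi-\Phi'^*|$ are at most $(C\theta^3+o(1))\delta\rho^2$ in $B'_{\theta\rho}$. This gives (c) if $C\theta\le1/4$.
\end{proof}

\begin{proposition}\label{prop:eps}
For every $\Lambda\ge1$ there is $\delta_0=\delta_0(N,\Lambda)>0$ with the following property. If $H(\rho,\delta_0)$ holds with $\Lambda^{-1}\le A\le\Lambda$, then $0$ is a regular point, and $\|f\|_{C^l(B'_s)}+\|g\|_{C^l(B'_s)}\le C_l$ for all $l$. The constants $s>0$ and $C_l$ depend only on $N$, $\Lambda$, $\rho$ (and $l$).
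\end{proposition}

\begin{proof}
We use Lemma \ref{lem:step} with $2\Lambda$ in place of $\Lambda$. If $\delta_0$ is small, it can be iterated indefinitely starting from any $\delta\le8\delta_0$, since the Hessians move by $C\delta$ in total. It follows that $f$ and $g$ have second order expansions at $0$ with remainder $O(|x'|^{2+\gamma})$, where $\theta^\gamma=1/2$. The limit Hessians of $\varphi$ and $\psi$ are at least $1/(2\Lambda)$, and the slopes at $0$ and $-e_N$ are at least $\alpha/2$ and $\beta/2$.

In particular $|f|,|g|\le C|x'|^2$. As in Step 1, a pair in contact which has one point within $s$ of $0$ or $-e_N$ is then brought to $(0,-e_N)$ by a rigid motion within $Cs$ of the identity. For small $s$, condition $H(\rho/2,8\delta_0)$ holds in the new coordinates with the same $\alpha,\beta,\Phi$. The expansions therefore hold uniformly at all nearby points, and $f,g\in C^{2,\gamma}$ near $0$.

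By Schauder estimates, $q\in C^{1,\gamma}$ on both graphs, and also $T\in C^{1,\gamma}$. In a smaller ball, \eqref{eq:fbc} is a uniformly elliptic equation $\det(I+\kappa)=q^2/(q\circ T)^2$ for $f$, with right-hand side in $C^{1,\gamma}$. The same holds for $g$. So $f,g\in C^{3,\gamma}$, and we conclude by induction.
\end{proof}

\subsection{Partial regularity}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(ii)]
The regular set is open by its definition. For $\sigma$-almost every $x_0\in\cF$, we have $x_0\in G$, the boundary is twice differentiable at $x_0$, and \eqref{eq:fbc} holds. Take $x_0=0$ and $T(x_0)=-e_N$. By Lemma \ref{lem:graph} both boundaries are locally graphs. Let $\alpha=q(0)$, $\beta=q(-e_N)$, $A=I+\kappa(0)$ and $\Phi=\frac12Ax'\cdot x'$. Then $\det A=\alpha^2/\beta^2>0$, and $\varphi=\Phi+o(|x'|^2)$. The contact points of points near $-e_N$ are near $0$, so \eqref{eq:dual} gives $\psi=\Phi^*+o(|y'|^2)$. With Lemma \ref{lem:slope}(i), this shows that $H(\rho,\delta_0)$ holds for small $\rho$. Hence $x_0$ is regular.

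Density follows because $\sigma$ has full support. Finally, a point of the reduced boundary has a unique exterior normal, so that $\pa\Omega_i$ is a semiconvex graph near it. Almost every point of such a graph has an interior ball, and thus belongs to $\Gamma$. On $\Gamma$, the measures $\sigma$ and $\cH^{N-1}$ have the same null sets.
\end{proof}

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(iii)]
We use repeatedly the following consequence of \eqref{eq:ext}. Let $z_n\to z$ be distinct points of $\pa\Omega_i$, with directions $(z_n-z)/|z_n-z|\to e$ and exterior normals $\nu_n\to\nu$. Then $e\cdot\nu=0$, and $e\cdot\nu'\le0$ for every exterior normal $\nu'$ at $z$.

\emph{Step 1) Only finitely many points of $\pa\Omega_i$ have two exterior normals at distance at least $1/20$.} Otherwise such points $z_n$ accumulate at, say, $0$, in the direction $e_1$. Their two normals then subconverge to $e_2$ and $-e_2$. So $\Omega_i\subset\{|x_2|\le x_1^2\}$ near $0$, and the vertical unit segment centered at $z_n$ misses $\Omega_i$ for large $n$. These segments cut off connected components of $\Omega_i$ with arbitrarily small diameter. This is impossible, since every component has first eigenvalue $\lambda_i$.

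\emph{Step 2) Arcs.} Let $z_n,z,e,\nu$ be as above, and choose coordinates with $z=0$, $e=e_1$ and $\nu=-e_2$. Let $\gamma$ be the set of $x\in\pa\Omega_i$ with $0<x_1<s$ and $|x_2|\le x_1$ which have an exterior normal within $1/20$ of $-e_2$. Suppose that, along a sequence in $\gamma$ tending to $0$, the directions tend to $(\cos t,\sin t)$ and normals close to $-e_2$ converge. Their limit must be $(\sin t,-\cos t)$, and the two inequalities $e\cdot\nu'\le0$ give $t=0$. By Step 1, for small $s$ all exterior normals on $\gamma$ are close to $-e_2$, and they tend to $-e_2$ at $0$. By Lemma \ref{lem:graph} and \eqref{eq:two}, $\gamma$ projects injectively onto an open and closed subset of $(0,s)$. So $\gamma$ is a Lipschitz graph over $(0,s)$, and it contains $z_n$ for large $n$. We call it the arc from $z$ with direction $e$ and normal $\nu$.

\emph{Step 3) Paired arcs.} Suppose that singular points of $\pa\Omega_i$ accumulate at $x_0\in\Omega$. Infinitely many of them lie on an arc $\gamma$ from $x_0$, with direction $e$ and normal $\nu$. As $x\to x_0$ along $\gamma$, its contact points tend to $y_0=x_0+\nu\in\pa\Omega_j$. By Theorem \ref{thm:fixed}(i) they are not all equal to $y_0$. For two pairs $(x,y)$ and $(\tilde x,\tilde y)$ in contact, the inequalities $|x-\tilde y|\geq1$ and $|\tilde x-y|\ge1$ give
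\begin{equation}\label{eq:mon}
(x-\tilde x)\cdot(y-\tilde y)\ge0 .
\end{equation}
Hence the contact points other than $y_0$ approach $y_0$ in the direction $e$. They lie on the arc $\gamma'$ from $y_0$ with direction $e$ and normal $-\nu$. Near $y_0$ we have $\gamma'\subset\Omega$. Otherwise $-\nu$ would be the normal to $\pa\Omega$ at $y_0$, and $x_0\notin\Omega$. By symmetry, the contact points of $\gamma'$ near $y_0$ lie on $\gamma\cup\{x_0\}$.

We work near $x_0$ and $y_0$, and order the closed arcs along $e$. By \eqref{eq:mon}, if $(x,y)$ and $(\tilde x,\tilde y)$ are in contact with $y<\tilde y$, then all contact points of the subarc $(y,\tilde y)$ lie in $[x,\tilde x]$. Thus
\begin{equation}\label{eq:arc}
\sigma((y,\tilde y))\le\sigma([x,\tilde x])\le C|x-\tilde x|,
\end{equation}
and the same holds with the roles exchanged. Since $\sigma$ has full support, contact is a bijection $T$ between initial portions of $\gamma$ and $\gamma'$.

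\emph{Step 4) Conclusion.} Let $y$ range over a compact subarc of $\gamma'$, near which $\Omega_j$ is a Lipschitz domain. Harnack chains show that the mean of $u_j$ on $\pa B_\rho(y)$ is at least $c\rho^p$ for some $p$. On the other hand, this mean is at most
\[
C\int_0^\rho\frac{\mu(B_t(y))}t\,dt\le C\sqrt{\rho\,\mu(B_\rho(y))},
\]
because $\mu(B_t(y))\le Ct$. By the Cauchy--Schwarz inequality, $\sigma(B_\rho(y))\ge c\rho^{p'}$ for some $p'$. So \eqref{eq:arc} shows that $T$ is locally H\"older continuous, and likewise its inverse. Since the normal is $T-\mathrm{id}$, both arcs are locally $C^{1,a}$ for some $a>0$. Then $q$ is positive and H\"older continuous on them. As $T$ preserves $\sigma$, its derivative with respect to arclength is $q^2/(q\circ T)^2$. Hence the arcs are $C^{2,a}$, and by induction $C^\infty$. All points of $\gamma$ near $x_0$ are therefore regular, a contradiction.
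\end{proof}

\section{Uniform bounds of higher order}\label{sec:unif}

We approximate a minimizer by exact analytic solutions, from the unit scale down to the scale $r$. There Proposition \ref{prop:eps} takes over.

\subsection{Model solutions}
Fix $m\ge2$. A \emph{parameter} is $p=(f,a,r,\lambda^+,\lambda^-)$, where $f$ and $a$ are polynomials in $x'$ of degree at most $m$ and $m-1$. Let $p_0=(0,1,0,0,0)$. Let $S^+$ be the graph of $f$, with downward normal $\nu$ and shape operator $\kappa$, and let $S^-=\{x+r\nu(x):x\in S^+\}$. The \emph{model} $U=(U^+,U^-)$ with parameter $p$ solves the Cauchy problems
\begin{equation}\label{eq:model}
\begin{gathered}
\Delta U^\pm+\lambda^\pm U^\pm=0,\qquad U^\pm=0\ \text{ on }S^\pm,\\
|\nabla U^-(x+r\nu)|=a(x'),\qquad|\nabla U^+(x)|^2=a(x')^2\det(I+r\kappa(x))\qquad(x\in S^+),
\end{gathered}
\end{equation}
with $U^+>0$ above $S^+$ and $U^->0$ below $S^-$. By the Cauchy--Kovalevskaya theorem, with $p$ treated as a set of further variables, $U^\pm$ are analytic in $(x,p)$ near $(0,p_0)$. The dilations $U\mapsto U(\rho\,\cdot)/\rho$ act on the parameters and fix $p_0$. Hence, for $p$ near $p_0$, the functions $U^\pm$ are analytic in $B_3$ and close to $\pm x_N$ in every $C^l(B_3)$.

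For a harmonic polynomial $h$ of degree at most $m$, put $\dot p(h)=(-h(\cdot,0),\pa_Nh(\cdot,0),0,0,0)$. Linearizing \eqref{eq:model} at $p_0$, we find that, as $p\to p_0$ and $\eps\to0$, the model with parameter $p+\eps\dot p(h)$ is
\begin{equation}\label{eq:lin}
U^\pm\pm\eps h+o(\eps)\qquad\text{in }C^2(B_2).
\end{equation}

Fix $i\ne j$. For a pair of functions $V=(V^+,V^-)$, let $V_t(x)=V(x+te_N)$. We say that $\bu$ is
\begin{itemize}
\item \emph{above} $V$ at $x$ if $u_i(x)\ge V^+(x)$ and $u_l(x)\le\max\{V^-(x),0\}$ for all $l\ne i$;
\item \emph{below} $V$ at $x$ if $u_j(x)\ge V^-(x)$ and $u_l(x)\le\max\{V^+(x),0\}$ for all $l\ne j$.
\end{itemize}
We call $\bu$ \emph{$\eps$-close} to a model $U$ in a set if it is above $U_{-\eps}$ and below $U_\eps$ there. In that case $\pa\Omega_i$ and $\pa\Omega_j$ are within $\eps$ of $S^+$ and $S^-$ in the vertical direction. The components $u_l$, $l\ne i,j$, are at most $C\eps$, and they vanish if $2\eps<r$. Models will always have the same $r$ as $\bu$, with $\lambda^+=\lambda_i$ and $\lambda^-=\lambda_j$.

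\subsection{Improvement of flatness above the scale $r$}

\begin{lemma}\label{lem:large}
There are $\theta,\tau\in(0,1/10)$ and $C>0$, depending on $N$ and $m$, with the following property. Let $\bu$ be a multiple of a dilated minimizer, with $B_2\subset\Omega$ and $\max_l\lambda_l\le\tau$. Suppose that $\bu$ is $\eps$-close in $B_1$ to a model with $|p-p_0|\le\tau$, and that $\eps\le\tau$. Then $\bu$ is $\theta^{m+1/2}\eps$-close in $B_\theta$ to a model with $|p'-p|\le C\eps$.
\end{lemma}

\begin{proof}
We choose $\theta$ at the end. It suffices to prove the conclusion along a subsequence of any sequence of configurations with $\tau\to0$; we omit the index of the sequence. In $B_1$ define
\[
\underline t(x)=\sup\{t\in[-2,2]:\bu\text{ is above }U_{\eps t}\text{ at }x\},\qquad\overline t(x)=\inf\{t\in[-2,2]:\bu\text{ is below }U_{\eps t}\text{ at }x\}.
\]
Then $\underline t\ge-1$ and $\overline t\le1$. On compact subsets of $B_1\cap\{x_N>0\}$, only $u_i$ is eventually nonzero, and $(u_i-U^+)/\eps$ is a bounded solution of $\Delta v+\lambda_iv=0$. The same holds for $(U^--u_j)/\eps$ in the lower half ball. So, along a subsequence, $\underline t$ and $\overline t$ converge locally uniformly in $B_1\setminus\{x_N=0\}$ to the same harmonic function $V$, with $|V|\le1$. Let $V_*$ be the lower half-relaxed limit of $\underline t$, that is, its lower limit as the point and the index vary together. Let $V^*$ be the upper half-relaxed limit of $\overline t$. Both are bounded by $1$ in absolute value.

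\emph{Step 1) $V_*$ is superharmonic in $B_1$.} Otherwise there is a quadratic polynomial $P$, with $\Delta P=2c>0$, such that $V_*-P$ has a strict local minimum equal to $0$ at a point $z_0\in\{x_N=0\}$. Fix $s,c_0,\eta>0$ such that $\overline{B_s(z_0)}\subset B_1$ and
\[
V_*\ge P+\eta x_N^++2c_0\qquad\text{in the shell }s/2\le|x-z_0|\le s .
\]
Write $P=h+cx_N^2$ with $h$ harmonic, and let $W$ be the model with parameter $p+\eps\dot p(h)$. Set
\[
\phi^+=(1+\eta\eps)W^++c\eps(W^+)^2,\qquad\phi^-=W^--c\eps(W^-)^2 .
\]
These functions have the same zero sets and signs as $W^\pm$, and
\begin{equation}\label{eq:strict}
\Delta\phi^++\lambda_i\phi^+\ge c\eps,\qquad\Delta\phi^-+\lambda_j\phi^-\le-c\eps .
\end{equation}
By \eqref{eq:lin}, uniformly for bounded $t$,
\[
\phi^+_{\eps t}(x)=U^+\big(x+\eps(P+\eta x_N+t+o(1))e_N\big),\qquad\phi^-_{\eps t}(x)=U^-\big(x+\eps(P+t+o(1))e_N\big).
\]
Therefore $\bu$ is above $\phi_{\eps t}$ in the shell for $t\le c_0$, and in all of $\overline{B_s(z_0)}$ for $t=-C$. Along a subsequence there are points tending to $z_0$ at which $\underline t\to P(z_0)\le1$, and at these points $\bu$ is not above $\phi_{\eps c_0}$. Let $t<c_0$ be the largest value for which $\bu$ is above $\phi_{\eps t}$ in $\overline{B_s(z_0)}$, and rename this translate $\phi$. For slightly larger values the property fails in $B_{s/2}(z_0)$. In the limit we find $x\in\overline{B_{s/2}(z_0)}$ at which one of the following occurs.

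\emph{Case 1) $u_i(x)=\phi^+(x)>0$.} Then $\phi^+$ touches $u_i$ from below inside $\Omega_i$, against \eqref{eq:strict}.

\emph{Case 2) $u_l(x)=\phi^-(x)>0$ for some $l\ne i$.} Then $\Delta\phi^-+\lambda_l\phi^-\ge0$ at $x$. If $l=j$ this contradicts \eqref{eq:strict}. If $l\ne j$ it does so as well, since $(\lambda_l-\lambda_j)u_l(x)=o(\eps)$.

\emph{Case 3) $u_i(x)=\phi^+(x)=0$.} The set $\{\phi^+>0\}$ touches $\Omega_i$ from inside at $x$. Let $\kappa$ be its shape operator. The contact point $y=T(x)$ lies in $B_s(z_0)$, on the zero set of $\phi^-$, and on some $\pa\Omega_l$ with $l\ne i$. So $q(x)\ge|\nabla\phi^+(x)|$ and $q(y)\le|\nabla\phi^-(y)|$. By \eqref{eq:model},
\[
q(x)^2\ge(1+\eta\eps)^2|\nabla\phi^-(y)|^2\det(I+r\kappa)>q(y)^2\det(I+r\kappa),
\]
which contradicts Lemma \ref{lem:visc}.

\emph{Case 4) $x\in\pa\Omega_l$ for some $l\ne i$, and $\phi^-(x)=0$.} There is a point of $\{\phi^+=0\}$ at distance $r$ from $x$. It belongs to $\overline{\Omega_i}$ but not to $\Omega_i$, and the argument of Case 3 applies to it.

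\emph{Step 2) Conclusion.} Exchanging the two cells, which replaces $\det(I+r\kappa)$ by its inverse in \eqref{eq:model}, we see in the same way that $V^*$ is subharmonic. The functions $V_*$ and $V^*$ agree off a hyperplane, hence almost everywhere. So they coincide, and they extend $V$ to a harmonic function in $B_1$. This means that $\underline t\ge V-o(1)$ and $\overline t\le V+o(1)$ uniformly in $B_{1/2}$.

Let $h$ be the Taylor polynomial of degree $m$ of $V$ at $0$, so that $|V-h|\le C\theta^{m+1}$ in $B_\theta$. By \eqref{eq:lin}, $\bu$ is $(C\theta^{m+1}+o(1))\eps$-close in $B_\theta$ to the model with parameter $p+\eps\dot p(h)$. It remains to choose $\theta$ with $C\theta^{1/2}\le1/2$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:unif}]
Since $m$ is arbitrary, we may lose a fixed number of derivatives. Fix $\eps_0$ much smaller than $\tau$. We use Theorem A at $x_*$, and we perform a rotation, a dilation and a multiplication, all independent of $n$. We may then assume that $x_*=0$, that $B_4\subset\Omega$, and that for large $n$ all the $\lambda_l$ are much smaller than $\eps_0$ and, in $B_3$,
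\[
|u_i-x_N^+|\le\eps_0/4,\qquad|u_j-x_N^-|\le\eps_0/4,\qquad u_l\le\eps_0/4\quad(l\ne i,j).
\]
Here and below we drop the index $n$. The supports being disjoint, $\bu$ is $\eps_0$-close in $B_2$ to the model with $f=0$ and $a=1$.

\emph{Step 1) Down to the scale $r$.} Take $x_0\in\pa\Omega_i\cap B_1$ as the origin. We apply Lemma \ref{lem:large} successively at the scales $\theta^s$, as long as $r\theta^{-s}\le\tau$. At step $s$ the rescaled closeness is $\eps_s=\eps_0\theta^{s(m-1/2)}$. In the original variables, the coefficients of degree $l$ of $f$ change by at most $C\eps_s\theta^{s(1-l)}$, and those of $a$ by at most $C\eps_s\theta^{-sl}$. Both series are summable, since $\deg f\le m$ and $\deg a\le m-1$. So all coefficients stay within $C\eps_0$ of their initial values. Rescaling does not increase them, except for the constant term of $f$. After rescaling that term is at most $\eps_s$, because $0\in\pa\Omega_i$. Hence the hypotheses of the lemma persist.

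We end with a model $U$, whose coefficients in the original variables are within $C\eps_0$ of those of $p_0$, such that
\begin{equation}\label{eq:close}
\bu\text{ is }Cr^{m+1/2}\text{-close to }U\text{ in }B_{10r}(x_0).
\end{equation}
The derivatives of $U$ and of $S^\pm$ of any given order are bounded independently of $n$ and $x_0$. By \eqref{eq:close}, the components $l\ne i,j$ vanish in $B_{10r}(x_0)$ for large $n$.

\emph{Step 2) Below the scale $r$.} Dilate by the factor $1/r$ around $x_0$. Uniformly in $x_0$, the model approaches a pair of affine functions with equal slopes in $[1/2,2]$, vanishing on parallel hyperplanes at distance $1$. By \eqref{eq:close} the two boundaries approach these hyperplanes. The exterior normals then approach the normals of the hyperplanes. Rotate so that a contact point of $x_0$ is $-e_N$. By Lemma \ref{lem:graph}, for large $n$ condition $H(\rho,\delta_0)$ holds with $\alpha=\beta$, $\Phi=|x'|^2/2$ and a fixed $\rho$.

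By Proposition \ref{prop:eps}, $x_0$ is regular, and in a ball of fixed radius the dilated graph of $\pa\Omega_i$ is bounded in every $C^l$. So is the dilated graph of $S^+$, and by \eqref{eq:close} the two differ by $O(r^{m-1/2})$. Interpolating with $l$ large, we find that they differ by $O(r^{m-1})$ in $C^{m-1}$. Scaling back, their derivatives up to order $m-1$ at $x_0$ differ by $O(r)$.

\emph{Step 3) The graphs.} We have shown that $\pa\Omega_i\cap B_1$ is smooth, with uniform $C^{m-1}$ bounds and with outer normal within $C\eps_0$ of $-e_N$. Each vertical segment of $Z_{1/2}$ therefore crosses it exactly once, and this defines $f_n$. The same argument for $\Omega_j$ defines $g_n$. Since the graphs are in contact and have small slope, $0<f_n-g_n\le2r$ in $B'_{1/4}$. By Step 1, the other components vanish in $Z_{1/4}$. Schauder estimates bound $u_i$ and $u_j$ in $C^{m-2}$ up to the graphs, in a smaller cylinder. Uniform convergence of $\bu_n$ forces both graphs to converge uniformly to $\cR(\bu_0)$, and hence in $C^{m-2}$. The last assertion of the theorem follows by covering $K$, using interior estimates at the points where $\bu_0\ne0$.
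\end{proof}

\section{First order expansion of the optimal value}\label{sec:exp}

Theorem \ref{thm:exp} follows at once from the next two lemmas and the compactness in Theorem B(b).

\begin{lemma}
If minimizers $\bu_n$ of $c_{r_n}$, with $r_n\to0^+$, converge to $\bu$ in $H^1_0(\Omega)$, then
\[
\liminf_{n\to\infty}\,(c_{r_n}-c_0)/r_n\ge E(\bu).
\]
\end{lemma}

\begin{proof}
Let $X_i$ be smooth fields compactly supported in $\Omega\setminus\Sigma(\bu)$, with $|X_i|\le1$. Points of different cells of $\bu_n$ are at distance strictly greater than $r_n$. So the functions $u_{i,n}\circ(\mathrm{id}+\frac{r_n}2X_i)^{-1}$ have disjoint positivity sets. By the first formula in \eqref{eq:var}, whose remainder is uniform in $n$, and by strong convergence,
\[
c_0\le c_{r_n}+\frac{r_n}2\sum_iI(u_i,X_i)+o(r_n).
\]
By Theorem A, $I(u_i,X_i)=-\int_{\cR(\bu)\cap\pa\Omega_i}X_i\cdot\nu\,|\nabla\bu|^2\,d\cH^{N-1}$. Each point of $\cR(\bu)$ lies on the boundary of two cells, so it suffices to let $X_i$ approximate $\nu$.
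\end{proof}

\begin{lemma}
For every minimizer $\bu$ of $c_0$, we have $\limsup_{r\to0^+}(c_r-c_0)/r\le E(\bu)<\infty$.
\end{lemma}

\begin{proof}
The finite measures $\mu_i=\Delta u_i+\lambda_iu_i$ satisfy $\mu_i(B_\rho(x))\le C\rho^{N-1}$, so they vanish on $\Sigma(\bu)$. Thus, in $\Omega$, we have $\sum_i\mu_i=2|\nabla\bu|\,\cH^{N-1}|_{\cR(\bu)}$. In particular $E(\bu)<\infty$. At each point of $\pa\Omega$, the proof of Lemma \ref{lem:slope}(i) gives a linear blow-up of $u_i$, with some slope $q_i$. The measure $\mu_i|_{\pa\Omega}$ is concentrated on $A_i=\{x\in\pa\Omega:q_i(x)>0\}$. Since $u_iu_j=0$ for $i\ne j$, the sets $A_i$ are disjoint.

Let $\ell(x)$ be the limit, as $s\to0$, of the largest Lipschitz constant of the $u_i$ in $B_s(x)$. This function is bounded and upper semicontinuous, and it equals $|\nabla\bu|$ on $\cR(\bu)$. Take a smooth $\psi>\ell$, and smooth functions $0\le\eta_l\le1$ with disjoint supports. Define
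\[
\psi_i=\frac\psi2\Big(1-\eta_i+\sum_{l\ne i}\eta_l\Big)\ge0,\qquad\text{so that}\qquad\psi_i+\psi_j\ge\psi\quad(i\ne j).
\]
The functions $v_i=(u_i-r\psi_i)^+$ are admissible for $c_r$ if $r$ is small. Otherwise, along a sequence $r\to0$, there would be $i\neq j$ and points $x,y\to z$ with $|x-y|<r$, $v_i(x)>0$ and $v_j(y)>0$. As $u_iu_j=0$ on the segment from $x$ to $y$,
\[
r(\psi(z)-o(1))\le u_i(x)+u_j(y)\le(\ell(z)+o(1))\,r,
\]
a contradiction. By \eqref{eq:var}, $\limsup_{r\to0^+}(c_r-c_0)/r\le\sum_i\int\psi_i\,d\mu_i$. Let $\eta_l$ approximate $\chi_{A_l}$ in $L^1(\sum_i\mu_i)$, and then let $\psi$ decrease to $\ell$. The right-hand side tends to $\frac12\sum_i\int_\Omega\ell\,d\mu_i=E(\bu)$.
\end{proof}

\end{document}
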